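\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sla}{\mathrm{sl}}
\newcommand{\hmax}{h_{\max}}
\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Orienting Random Hypergraphs in Linear Time\\ up to the Last Possible Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
An $\ell$-orientation of a $k$-uniform hypergraph places every edge at one of its vertices, with at most $\ell$ edges per vertex. If random edges arrive one by one on $n$ vertices, then orientations cease to exist after about $c^*_{k,\ell}\,n$ arrivals. The known linear time guarantees for finding an orientation require the density to stay a fixed distance below $c^*_{k,\ell}$. We remove this restriction. For all $k\ge2$ and $\ell\ge1$ with $(k,\ell)\ne(2,1)$ we give a deterministic online algorithm that maintains an $\ell$-orientation for exactly as long as one exists, in expected total time $O(n)$.

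Consequently, a cuckoo hash table can be filled up to the first item that does not fit, and jobs with $k\geq 3$ random choices can be kept at the optimal maximum load, in constant amortized expected time per arrival.
\end{abstract}

\section{Introduction}

The subject of this paper is the time needed to orient a random hypergraph. An \emph{$\ell$-orientation} of a $k$-uniform hypergraph places each edge at one of its vertices so that no vertex holds more than $\ell$ edges. Throughout, $k\ge2$ and $\ell\ge1$ are fixed and $D:=(k-1)\ell\ge2$, which excludes only $(k,\ell)=(2,1)$. Let $H_{n,m,k}$ be the uniformly random $k$-uniform hypergraph with $n$ vertices and $m$ edges.

The question of \emph{existence} is settled. Put $Q(\xi,i)=\Pr{\Po(\xi)\ge i}$, and define $\xi^*>0$ and $c^*=c^*_{k,\ell}$ by
\begin{equation}\label{eq:xi}
k\ell=\frac{\xi^*Q(\xi^*,\ell)}{Q(\xi^*,\ell+1)},\qquad c^*=\frac{\xi^*}{kQ(\xi^*,\ell)^{k-1}}.
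\end{equation}
Then $H_{n,\lfloor cn\rfloor,k}$ has an $\ell$-orientation with probability $1-o(1)$ if $c<c^*$, and with probability $o(1)$ if $c>c^*$. This \emph{threshold theorem} is due to Cain, Sanders and Wormald~\cite{CSW} and Fernholz and Ramachandran~\cite{FR} for $k=2$, to the authors of~\cite{DGM,FP,FM} for $\ell=1$, and to Fountoulakis, Khosla and Panagiotou~\cite{FKP} in the remaining cases; see also~\cite{GW,L}.

Less is known about \emph{finding} an orientation. For $k=2$, the papers~\cite{CSW,FR} give linear time algorithms that succeed for every fixed $c<c^*$. Dietzfelbinger et al.~\cite{DGM} extended the ``selfless'' algorithm of~\cite{CSW} to hypergraphs, with experimental evidence that it reaches the threshold. For $\ell=1$ and fixed $c<c^*$, linear time is attained online by local search allocation (Khosla and Anand~\cite{KA}) and by random walk insertion (Bell and Frieze~\cite{BF}), with constants that depend on $c^*-c$. Explicit bounds are known for large $k$ and $\ell=1$ (Kuszmaul and Mitzenmacher~\cite{KM}), and for $k=2$ and large $\ell$ (Bell and Kuszmaul~\cite{BK}). These also stop short of $c^*$. At the threshold itself one can use general maximum flow algorithms, which take time $n^{1+o(1)}$~\cite{Chen}.

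Our main result shows that no distance from the threshold is needed. Let $V=\{1,\dots,n\}$, let $e_1,e_2,\dots$ be independent uniform elements of $V^k$, and let $H_m$ be the hypergraph with edges $e_1,\dots,e_m$. Let $\tau$ be the least $m$ for which $H_m$ has no $\ell$-orientation. Time is measured on a word RAM.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\ell\ge1$ and $(k,\ell)\ne(2,1)$. There is a deterministic online algorithm that, after receiving $e_m$, holds an $\ell$-orientation of $H_m$, for every $m<\tau$. On receiving $e_\tau$ it returns a set $S\subseteq V$ that spans more than $\ell|S|$ edges. It uses $O(n)$ words of memory, and its expected total running time, including all moves of edges, is $O(n)$.
\end{theorem}

Both the stopping point and the order of the running time are best possible. For $m=O(n)$, the probability that $H_m$ has no repeated vertex in an edge and no repeated edge is bounded away from zero, and on this event $H_m$ is distributed as $H_{n,m,k}$. Hence $H_{n,m,k}$ can be oriented, or shown to be non-orientable, in expected linear time \emph{uniformly in $m$}. As far as we know, this is new for every pair $(k,\ell)$ in the theorem, even offline.

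The algorithm inserts along shortest augmenting paths, as proposed for cuckoo hashing in~\cite{FPSS}. It relies on the monotonicity of distances~\cite{EK} and on truncated distance labels in the manner of Even and Shiloach~\cite{ES}. Labels also drive the algorithm of~\cite{KA}. Bounding distances through expansion is a familiar method~\cite{Mot,BMST,FPSS,FPS}. The closest analogue of our theorem is the offline linear time algorithm of Chebolu, Frieze and Melsted~\cite{CFM} for maximum matchings in $G_{n,c/n}$ with $c$ large. The new ingredients here are the rule for truncating the labels and a description of the distances that remains valid up to time $\tau$. The bound is amortized and uses auxiliary memory, and we prove nothing about the selfless or random walk algorithms themselves.

\subsection{Applications}

\paragraph{Cuckoo Hashing}
Regard the vertices as buckets of capacity $\ell$ and the edges as the $k$ hash values of the items. Theorem~\ref{thm:main} fills the table in expected time $O(n)$, using $O(n)$ words of working space, and it fails only when no valid placement exists.

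\paragraph{Load Balancing}
Suppose that $Bn$ jobs arrive, where $B$ is a constant, and that each may run on $k\ge3$ random machines out of $n$. Run the algorithm with $\ell=1$, and restart it with the next value of $\ell$ whenever it fails. Then the maximum load equals the offline optimum after every arrival, and the expected total time is $O(n)$. Indeed, fix $\ell_0$ with $c^*_{k,\ell_0}>B$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:early} below, capacity $\ell_0$ is insufficient with probability $O(1/n)$, and in that event we can afford plain breadth-first search.

\paragraph{Scheduling Disk Accesses}
If each data block is stored on $k\ge3$ random disks out of $n$ (cf.~\cite{SEK}), the same procedure finds a shortest parallel schedule for a batch of $O(n)$ requests in expected time $O(n)$.

\section{Proof Strategy \& The Cost of the Labels}

We call the $k$ coordinates of an edge its \emph{cells}. The degree of a vertex is the number of cells it occupies, and $\vol(S)$ is the sum of the degrees in $S$. We write $e(S)$ for the number of edges with all cells in $S$, and $\sla(S)=\ell|S|-e(S)$ for the \emph{slack} of $S$. The letter $C$ denotes constants that depend only on $k$ and $\ell$ and may change from line to line.

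Fix an orientation. A vertex is \emph{full} if it holds $\ell$ edges. Draw an arc $v\to w$ whenever an edge placed at $v$ has $w$ in another cell, so that at most $D$ arcs leave each vertex. Let $d(v)\in\{0,1,\dots,\infty\}$ be the directed distance from $v$ to the set of vertices that are not full, and put
\[
F_j=\{v: d(v)>j\}\qquad(j\ge0).
\]
The vertices of $F_{j+1}$ are full, and the edges they hold lie inside $F_j$. Thus
\begin{equation}\label{eq:level}
\ell|F_{j+1}|\le e(F_j),\qquad\text{that is,}\qquad \ell\,|F_j\setminus F_{j+1}|\ge\sla(F_j).
\end{equation}

To insert an edge, choose a vertex $u_0$ of it with minimum $d(u_0)$, and a shortest path $u_0\to\dots\to u_p$ to a vertex that is not full. Move the edge defining $u_i\to u_{i+1}$ to $u_{i+1}$ for each $i$, and place the new edge at $u_0$. If no such path exists, then the set $S$ of vertices reachable from the new edge spans at least $\ell|S|+1$ edges.

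\begin{proposition}\label{prop:mono}
Every arc $v\to w$ created by such an insertion satisfies $d(v)\le d(w)$, where $d$ is the distance before the insertion. In particular, distances never decrease.
\end{proposition}
\begin{proof}
For the new edge this is the choice of $u_0$. Every vertex $w$ of the edge moved to $u_{i+1}$ had $d(w)\ge d(u_i)-1=d(u_{i+1})$. So the old function $d$ drops by at most one along every arc of the new digraph. It also vanishes at all vertices that are not full, and hence it is a lower bound for the new distance.
\end{proof}

\subsubsection*{The Algorithm}

Set
\[
x^*=Q(\xi^*,\ell),\qquad b_h=\left(1-(h+2)^{-2}\right)x^*n,\qquad \hmax=\lceil\ln^6n\rceil .
\]
The numbers $b_0,\dots,b_{\hmax}$ can be precomputed in time $o(n)$; rounding them does not affect the analysis. The algorithm keeps a \emph{cap} $h$, initially $0$. Each vertex outside $F_h$ carries the \emph{label} $d(v)$. The vertices of $F_h$ are merely marked \emph{far}, and in comparisons they count as having label $h+1$. We also store the number of far vertices, a list of the vertices with each label, the edges containing each vertex, and the position of each edge. Thus the arcs entering $v$ can be listed in time $O(\deg v+1)$. A new edge is processed as follows.
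\begin{enumerate}
\item \emph{Search.} If the edge contains a labelled vertex, take one with the smallest label. Otherwise run a breadth-first search from all its vertices until a labelled vertex is met; if none is met, return the set of visited vertices and stop. From the labelled vertex follow decreasing labels down to $0$.
\item \emph{Move.} Insert the edge along the path found.
\item \emph{Repair.} Put the vertices of the path on a work list. While the list is not empty, remove a vertex $v$ from it. If $v$ is labelled and full, and no arc leads from $v$ to a smaller label, then increase its label by one (marking it far if the label exceeds $h$), and put $v$ and its in-neighbours on the list.
\item \emph{Raise.} While $h<\hmax$ and $|F_h|>b_h$, give label $h+1$ to all far in-neighbours of the vertices with label $h$, and increase $h$ by one.
\end{enumerate}

The rule in Step 4 has the following purpose. Close to the threshold, about $x^*n$ vertices are at a large distance, and this distance keeps growing. Keeping labels on all of them would be too expensive. We label only a small fraction of them, which turns out to be enough to shorten the searches. Theorem~\ref{thm:main} follows from the next two statements.

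\begin{theorem}\label{thm:labels}
Apart from a constant amount of work per vertex of each augmenting path, Steps 3 and 4 take expected total time $O(n)$.
\end{theorem}

\begin{theorem}\label{thm:search}
Steps 1 and 2 take expected total time $O(n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only correctness remains to be checked. A labelled vertex reached by an arc from a far vertex has label exactly $h$. Hence Step 1 finds a shortest path, or a set $S$ with $e(S)>\ell|S|$. By Proposition~\ref{prop:mono}, after Step 2 the labels drop by at most one along each arc and vanish at vertices that are not full. Step 3 preserves both properties, so no label exceeds the distance. When Step 3 ends, every full labelled vertex has an arc to a smaller label, so the labels are exact. Step 4 plainly keeps them exact. Finally, $\tau\le\ell n+1$, which gives the bound on the memory.
\end{proof}

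\subsection{Proof of Theorem~\ref{thm:labels} and the Role of $x^*$}

We first collect some tools, which are also needed in Section~\ref{sec:search}. Put
\[
r_n=\lceil(\ln n)^{1/2}\rceil,\qquad \eps_n=\exp(-(\ln n)^{2/5}),\qquad\gamma_n=\exp(-(\ln n)^{1/3}),\qquad m^+=\lceil(c^*+\gamma_n)n\rceil .
\]

\subsubsection*{Small Sets and Neighbourhoods}

Let $\mathcal T_c$ be the random rooted hypertree in which every vertex has $\Po(kc)$ child edges, each with $k-1$ new vertices.

\begin{lemma}\label{lem:basic}
There is $\eta_0>0$ such that for each $m=cn\le2\ell n$ the following hold in $H_m$ with probability $1-O(1/n)$.
\begin{enumerate}
\item[(a)] $(k-1)e(S)\le\frac54|S|$ whenever $|S|\le\eta_0n$.
\item[(b)] $\vol(S)\le C|S|\ln(\eu n/|S|)$ for all nonempty $S$.
\item[(c)] For each property in a given list of at most $n$ properties of rooted hypertrees of depth $3r_n$, the number of vertices whose neighbourhood of radius $3r_n$ is a hypertree with this property is within $n^{3/4}$ of $n$ times its probability in $\mathcal T_c$.
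\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $i$ be the least integer with $(k-1)i>5s/4$. The expected number of sets of size $s$ spanning $i$ edges is at most $C^s(s/n)^{(k-1)i-s}$. The last exponent is at least $\max\{1,s/4\}$, so the sum over $s\le\eta_0n$ is $O(1/n)$. For (b), if $C$ is large, the Chernoff bound shows that a given set of size $s$ fails with probability at most $(s/\eu n)^{4s}$. Now take a union bound.

For (c), count only vertices whose neighbourhood has all degrees at most $C\ln(\eu n)$. By (b) this omits nothing. Such a neighbourhood has $n^{o(1)}$ vertices, so the usual exploration couples it with $\mathcal T_c$ up to an error probability $n^{-1+o(1)}$. Changing one edge changes the count by $n^{o(1)}$, and McDiarmid's inequality applies.
\end{proof}

Let $N_i(S)$ be the set of vertices joined to $S$ by a path of at most $i$ edges. Iterating (b) gives, for $0<s\le1$,
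\begin{equation}\label{eq:ball}
|S|\le sn\quad\Longrightarrow\quad|N_i(S)|\le s\,(C\ln(\eu/s))^i\,n .
\end{equation}

\subsubsection*{The Fixed Point}

Every vertex of a rooted hypertree has property $A_0$. It has $A_{j+1}$ if it has at least $\ell$ child edges all of whose new vertices have $A_j$. In $\mathcal T_c$ the root has $A_j$ with probability $x_j$, where
\[
x_0=1,\qquad x_{j+1}=Q(kc\,x_j^{k-1},\ell).
\]
This sequence decreases to the largest fixed point $x=x(c)$. Put $\xi=\xi(c)=kc\,x^{k-1}$, and define
\[
\Phi(\xi)=\frac{\xi}{Q(\xi,\ell)^{k-1}},\qquad\theta(\xi)=D\,\frac{\Pr{\Po(\xi)=\ell}}{Q(\xi,\ell)},\qquad\sigma(c)=\ell Q(\xi,\ell+1)-c\,x^k .
\]
The positive fixed points correspond to the solutions of $\Phi(\xi)=kc$. The function $\theta$ decreases strictly from $D$ to $0$, and $(\ln\Phi)'=(1-\theta)/\xi$. So $\Phi$ first decreases, starting from infinity, and then increases.

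\begin{lemma}\label{lem:fixed}
We have $\theta(\xi^*)<1$, $\xi(c^*)=\xi^*$ and $x(c^*)=x^*$. There are $\gamma_1>0$ and $\vartheta<1$ such that on the interval $|c-c^*|\le\gamma_1$ the functions $\xi(c)$ and $x(c)$ are smooth and increasing, $\theta(\xi(c))<\vartheta$, and $0\le x_j-x(c)\le C\vartheta^j$. Moreover, $\sigma(c^*)=0$ and $\sigma'(c^*)<0$.
\end{lemma}
\begin{proof}
Let $N$ be $\Po(\xi^*)$ conditioned to be at least $\ell+1$, and put $\rho=\theta(\xi^*)/D$. By~\eqref{eq:xi} we have $\ex N=k\ell$ and $\xi^*=k\ell(1-\rho)$. Also $\ex N(N-1)=k\ell(\xi^*+\ell\rho)$. Hence
\[
0<\frac{\mathrm{Var}\,N}{k\ell}=\xi^*+\ell\rho+1-k\ell=1-\theta(\xi^*).
\]
So $\xi^*$ lies on the increasing branch of $\Phi$, and it is the largest solution of $\Phi(\xi)=kc^*$. The recursion has derivative $\theta(\xi(c))$ at its fixed point. For $c$ near $c^*$ it is therefore a uniform contraction near $x^*$, and by continuity it enters this region after a bounded number of steps. Finally, $\sigma=Q(\xi,\ell+1)(\ell-\mu(\xi)/k)$, where $\mu(\xi)$ is the mean of $\Po(\xi)$ conditioned to be at least $\ell+1$. We have $\mu(\xi^*)=k\ell$ and $\mu'(\xi^*)=\mathrm{Var}\,N/\xi^*>0$.
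\end{proof}

\subsubsection*{Peeling to the $(\ell+1)$-core}

In one \emph{round} of peeling, the vertices of degree at most $\ell$ are called \emph{light}, and all edges that contain a light vertex are deleted. The vertices that never become light form the \emph{core} $K$, and the edges that are never deleted are those inside $K$. Let $K^+\supseteq K$ be the set of vertices of degree at least $\ell+1$ after $r_n$ rounds.

Permuting the contents of the surviving cells does not affect the earlier rounds. Hence, after any number of rounds and also at the end, \emph{given the surviving edge indices and the degrees, the vertices are arranged in the surviving cells uniformly at random}. The next lemma is of a standard kind (cf.~\cite{Mol,JMT}). We prove it because we need the error terms.

\begin{lemma}\label{lem:peel}
If $m=cn$ and $|c-c^*|\le\gamma_1$, then with probability $1-O(1/n)$:
\begin{enumerate}
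\item[(a)] no edge is deleted after round $\ln^2n$;
\item[(b)] for all $j$, at most $(C\vartheta^j+\eps_n)n$ edges are deleted after round $j$, and $|K^+\setminus K|\le\eps_nn$;
\item[(c)] up to errors of at most $\eps_nn$, the core has $Q(\xi,\ell+1)n$ vertices, $c\,x^kn$ edges, and $\Pr{\Po(\xi)=i}n$ vertices of degree $i$, for each $i\ge\ell+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a hypertree, an edge survives $j$ rounds if and only if each of its vertices has $A_j$ in the subtree hanging from it. Apply Lemma~\ref{lem:basic}(b) and (c) to the degrees after $j\le r_n+1$ rounds. Up to errors $n^{4/5}$, there are then $c\,x_j^kn$ edges, and $\Pr{\Po(kc\,x_j^{k-1})=i}n$ vertices of degree $i\ge\ell+1$. In particular, after $r_n$ rounds the light vertices occupy $Z_0=O(\vartheta^{r_n}n)$ cells, and the vertices of degree $\ell+1$ occupy a fraction $\theta(\xi)/D+o(1)$ of all cells.

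Consider a later round, in which the light vertices occupy $Z$ cells. Expose these cells. Then expose and delete, one at a time, the at most $(k-1)Z$ other cells of their edges. A vertex becomes light only if it is hit when its current degree is $\ell+1$, and it is then left with at most $\ell$ cells. Until a small constant fraction of the cells has been exposed, each such hit has conditional probability at most $\vartheta/D$. So the numbers $Z$ are dominated by a branching process with offspring distribution $\ell\cdot\Bin(k-1,\vartheta/D)$, which has mean $\vartheta<1$. With probability $1-O(1/n)$ this process dies within $O(\ln n)$ generations and has total size $O(Z_0+\ln n)=o(\eps_nn)$. All three statements follow.
\end{proof}

By (c) and Lemma~\ref{lem:fixed}, the core of $H_{m^+}$ has negative slack with probability $1-O(1/n)$, since $\eps_n=o(\gamma_n)$. Therefore
\begin{equation}\label{eq:tau}
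\Pr{\tau>m^+}=O(1/n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $U_j$ be the set of vertices that ever carry label $j$. A vertex leaves label $j$ at most once, and it is scanned at most once in Step 4 while it has this label. So the cost to be bounded is $O(\sum_{j\le\hmax}(|U_j|+\vol(U_j)))$, with degrees taken in $H_{\tau-1}$. This is always $O(n\hmax)$. We may thus assume that $\tau\le m^+$ and that $H_{m^+}$ satisfies Lemma~\ref{lem:basic}.

Write $F_j^{\rm end}$ for $F_j$ in the last orientation. A vertex of $F_j$ holds $\ell$ edges. If $j\ge1$, their other vertices lie in $F_{j-1}$ and hold $\ell$ further edges each, and so on. Hence a vertex of $F_j^{\rm end}$ whose neighbourhood in $H_{m^+}$ is a hypertree has property $A_{j+1}$ there, for $j<r_n$. Lemmas~\ref{lem:basic}(c) and~\ref{lem:fixed} give
\begin{equation}\label{eq:upper}
|F_j^{\rm end}|\le(x^*+C\vartheta^j+C\gamma_n)\,n .
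\end{equation}
This extends to all $j$, because the sets decrease with $j$ and $\vartheta^{r_n}=o(\gamma_n)$.

Suppose that the cap reaches some $j\ge2$. Use the superscript ``old'' for the moment at which it is raised from $j-1$ to $j$. Then $|F_{j-1}^{\rm old}|>b_{j-1}$, and $F_{j-1}^{\rm old}\subseteq F_{j-2}^{\rm end}$ by Proposition~\ref{prop:mono}. By~\eqref{eq:upper} and $j\le\hmax$, the set
\[
B_j=F_{j-2}^{\rm end}\setminus F_{j-1}^{\rm old}
\]
has size $O(n/j^2)$. Every $v\in U_j$ satisfies $d^{\rm old}(v)\le j\le d^{\rm end}(v)$. If $d^{\rm old}(v)<j$, then $v\in B_j$. Otherwise $v$ had an arc to a vertex with $d^{\rm old}=j-1$, and that vertex lies in $B_j$. So $U_j\subseteq N_1(B_j)$. By~\eqref{eq:ball} and Lemma~\ref{lem:basic}(b),
\[
|U_j|+\vol(U_j)=O(n j^{-2}\ln^2j).
\]
The sum over $j\geq 2$ is $O(n)$, and so is the cost of the labels $0$ and $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:search}}\label{sec:search}

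We begin with three statements about slack. The first one covers densities bounded away from $c^*$.

\begin{lemma}\label{lem:early}
For all $\eta>0$ and $0<\gamma_0<c^*$ there is $a_0>0$ with the following property. If $m\le(c^*-\gamma_0)n$, then with probability $1-\eu^{-\Omega(n)}$ every set $S$ with $|S|\ge\eta n$ has $\sla(S)\ge a_0n$ in $H_m$.
\end{lemma}
\begin{proof}
It suffices to take $m=\lfloor(c^*-\gamma_0)n\rfloor$. Suppose that such a set has slack below $\eta^k\gamma_0n/4$. After $\gamma_0n/2$ further edges its slack is $-\Omega(n)$ with probability $1-o(1)$. On the other hand, deleting the $o(n)$ repeated edges and edges with a repeated vertex leaves a uniformly random hypergraph, which is orientable with probability $1-o(1)$ by the threshold theorem. So with probability $1-o(1)$ the minimum slack of the sets in question is at least $\eta^k\gamma_0n/4$. This minimum changes by at most one when an edge is changed. Now apply McDiarmid's inequality.
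\end{proof}

The other two statements remain valid at the threshold. They are proved at the end of the paper. For $X\subseteq K$ let $t(X)$ be the number of core edges that meet $X$, and put $y^*=Q(\xi^*,\ell+1)$.

\begin{lemma}\label{lem:small}
There are $\eta_1,b>0$ such that, if $|m/n-c^*|\le\gamma_1$, then with probability $1-O(1/n)$ every $X\subseteq K$ with $\ln^5n\le|X|\le\eta_1n$ satisfies
\[
t(X)-\ell|X|\ge\frac{b\,|X|}{\ln(\eu n/|X|)} .
\]
\end{lemma}

\begin{lemma}\label{lem:middle}
For every $\eta>0$ there is $a>0$ such that, if $m\le m^+$, then with probability $1-\eu^{-\Omega(n)}$ every set $S$ with $\eta n\le|S|\le(y^*-\eta)n$ has $\sla(S)\ge an$ in $H_m$.
\end{lemma}

We shall also use a simple consequence of peeling. Suppose that $S\not\subseteq K$, and let $v$ be a vertex of $S$ that becomes light first. Then $v$ lies in at most $\ell$ edges inside $S$, so removing it does not increase the slack. Repeating this shows:
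\begin{equation}\label{eq:strip}
\begin{gathered}
\text{if $|S\cap K|\le s\le|S|$, then there is a set $S'$ with}\\
S\cap K\subseteq S'\subseteq S,\qquad |S'|=s,\qquad \sla(S')\le\sla(S).
\end{gathered}
\end{equation}

Fix $\eta=\min\{\eta_0,\eta_1,y^*\}/4$. Let $\gamma_0\le\gamma_1$ be a sufficiently small positive constant. For $(c^*-\gamma_0)n\le m\le m^+$ put
\[
\gamma=\max\{c^*-m/n,\ \gamma_n\},\qquad L=\ln(1/\gamma).
\]
Note that $\ln(1/\gamma_0)\le L\le(\ln n)^{1/3}$. We call $H_m$ \emph{good} if it satisfies the conclusions of Lemmas~\ref{lem:basic}, \ref{lem:peel}, \ref{lem:small} and~\ref{lem:middle}. Here the list in Lemma~\ref{lem:basic}(c) includes the properties defined in the proof of Lemma~\ref{lem:transfer}. The hypergraph $H_m$ is good with probability $1-O(1/n)$.

The next three lemmas concern \emph{any} orientation of a good $H_m$. We write $X_j=K\setminus F_j$ for the set of core vertices at distance at most $j$.

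\begin{lemma}\label{lem:growth}
If $|X_j|\ge z\ge\ln^5n$, then $|F_{j'}|\le\eta n$ for some $j'\le j+C\ln^2(\eu n/z)$.
\end{lemma}
\begin{proof}
A core edge that meets $X_i$ but is not placed in $X_i$ is placed in $X_{i+1}\setminus X_i$. Hence
\[
\ell\,|X_{i+1}\setminus X_i|\ge t(X_i)-\ell|X_i| .
\]
By Lemma~\ref{lem:small}, the size of $X_i$ doubles within $O(\ln(\eu n/z))$ steps as long as it is below $2\eta n$. So it reaches $2\eta n$ within $O(\ln^2(\eu n/z))$ steps. From then on $|F_i\cap K|\le(y^*-\eta)n$, since $|K|\le(y^*+o(1))n$. As long as $|F_i|>\eta n$, we get $\sla(F_i)\ge an$ from~\eqref{eq:strip} and Lemma~\ref{lem:middle}. By~\eqref{eq:level}, this lasts for at most $\ell/a$ steps.
\end{proof}

Call the orientation \emph{blocked} if fewer than $\ln^5n$ core vertices have finite distance.

\begin{lemma}\label{lem:cap}
If the orientation is not blocked, then $|F_J|\le\eta n$ for some $J\le\min\{L^{16},\hmax\}$.
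\end{lemma}
\begin{proof}
We first show by induction on $i$:
\begin{equation}\label{eq:down}
\text{if $w$ holds an edge deleted in round $i$ and is not light in that round, then $d(w)\le i$.}
\end{equation}
Let $u$ be a vertex of this edge that is light in round $i$. Then $w\to u$ is an arc. At most $\ell$ edges containing $u$ are present at the start of round $i$, and one of them is placed elsewhere. So either $u$ is not full, or it holds an edge deleted in a round $i'<i$. In the latter case $u$ was not light in round $i'$, since it still had an edge afterwards. In both cases $d(u)\le i-1$, as required.

Suppose that $\gamma>\gamma_n$. By Lemmas~\ref{lem:fixed} and~\ref{lem:peel}(c) we have $\sla(K)=\Omega(\gamma n)$. So $\Omega(\gamma n)$ of the $\ell|K|$ places in the core are empty or hold an edge that is deleted during the peeling. By Lemma~\ref{lem:peel}(b) there is $j=O(L)$ such that at most half of these places hold an edge deleted after round $j$. Then~\eqref{eq:down} gives $|X_j|=\Omega(\gamma n)$, and Lemma~\ref{lem:growth} yields $J=O(L^2)$.

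Now suppose that $\gamma=\gamma_n$. By~\eqref{eq:down} and Lemma~\ref{lem:peel}(a), a core vertex with distance greater than $\ln^2n$ holds only core edges. If its distance is finite, the next vertex on a shortest path is again in the core. So beyond $\ln^2n$ the finite distances of core vertices form an interval without gaps. As the orientation is not blocked, $|X_j|\ge\ln^5n$ for some $j\le2\ln^5n$. Lemma~\ref{lem:growth} yields $J=O(\ln^5n)=O(L^{15})$.
\end{proof}

The following lemma is the reason for the choice of $b_h$. Once the far set is slightly smaller than $x^*n$, only a few more levels are needed to reach most vertices.

\begin{lemma}\label{lem:transfer}
If $|F_j|\le(x^*-L^{-33})n$, then $|F_{j'}|\le\eta n$ for some $j'\le j+C\ln^6L$.
\end{lemma}
\begin{proof}
We use the following observation. If $v$ lies in $\ell$ edges whose other vertices all belong to $F_{i+1}$, then $v\in F_i$. Indeed, if one of these edges is placed at a vertex $w\ne v$, then $w\to v$ is an arc and $d(v)\ge d(w)-1>i$. Otherwise $v$ holds exactly these edges, and $d(v)>i$ again.

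For $r\le r_n$, call $v$ \emph{$r$-supported} if it is the root of a subtree of depth at most $r$ in which every leaf belongs to $K^+$ and every other vertex has $\ell$ child edges. The subtree may consist of $v$ alone. This property depends only on the neighbourhood of radius $3r_n$.

To estimate its probability in $\mathcal T_c$, where $c=m/n$, call an edge \emph{firm} if all its new vertices have $A_i$ for every $i$. A vertex has $\Po(\xi)$ firm child edges, and it has every $A_i$ if and only if this number is at least $\ell$. If the number is at least $\ell+1$, then the vertex never becomes light. Start at a root that has at least $\ell$ firm child edges, an event of probability $x(c)$. Follow the firm edges, and stop at vertices that have more than $\ell$ of them. The vertices with exactly $\ell$ form a branching process of mean $\theta(\xi)<\vartheta$. Hence the root is $r$-supported with probability at least $x(c)-\vartheta^r$.

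Choose $r=O(\ln L)$ with $\vartheta^r\le L^{-34}$. Since $x(c)\ge x^*-C\gamma$ and $L$ is large, Lemma~\ref{lem:basic}(c) shows that at least $L^{-33}n/2$ vertices outside $F_j$ are $r$-supported. By the observation, the supporting tree of each of them has a leaf outside $F_{j+r}$. So they all lie in $N_r(B)$, where $B=K^+\setminus F_{j+r}$.

Put $s=\exp(-\ln^3L)$. If $|B|\le sn$, then~\eqref{eq:ball} gives
\[
|N_r(B)|\le\exp\left(-\ln^3L+O(\ln L\cdot\ln\ln L)\right)n<L^{-33}n/2,
\]
a contradiction. As $\eps_n=o(s)$, Lemma~\ref{lem:peel}(b) now gives $|X_{j+r}|\ge sn/2$. Apply Lemma~\ref{lem:growth} with $z=sn/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
We condition on $H_m$, where $m<\tau$, and bound the cost of Steps 1 and 2 for the independent edge $e_{m+1}$. This cost is always $O(n)$. So we may ignore any class of times whose expected number is $O(1)$. We ignore:
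\begin{itemize}
\item the times $m>m^+$, by~\eqref{eq:tau} and $\tau\le\ell n+1$;
\item the times $m<(c^*-\gamma_0)n$ at which Lemma~\ref{lem:basic}(a) or Lemma~\ref{lem:early} fails, and the later times at which $H_m$ is not good, as each has probability $O(1/n)$;
\item the times at which $H_m$ is good and the orientation is blocked. At such a time, with probability at least $(y^*/2)^k$ all vertices of $e_{m+1}$ have infinite distance, and then $\tau=m+1$.
\end{itemize}

Consider any other time. Suppose that $|F_{h+g}|\le\eta n$, where $h$ is the current cap and $g\ge0$. By~\eqref{eq:level} and Lemma~\ref{lem:basic}(a), we have $|F_{h+g+i}|\le(5/(4D))^in$ for all $i\ge0$. The breadth-first search goes deeper than $g+i$ only if all $k\ge2$ cells of the new edge lie in $F_{h+g+i}$. A search of depth $p$ costs $O(D^p)$, and the rest of the path has length at most $h$. Since $D\ge2$, the expected cost is
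\begin{equation}\label{eq:cost}
O\Big(h+D^{g}\sum_{i\ge0}D^{i+1}\Big(\frac5{4D}\Big)^{2i}\Big)=O(h+D^g).
\end{equation}

Next, if $|F_J|\le\eta n$, then $h\le J$. Indeed, $F_J$ only grows with time and $\eta n<b_J$, so the cap has never been raised from $J$ to $J+1$.

If $m<(c^*-\gamma_0)n$, then Lemma~\ref{lem:early} and~\eqref{eq:level} give $|F_J|\le\eta n$ for a constant $J$. So~\eqref{eq:cost} is $O(1)$.

If $m\ge(c^*-\gamma_0)n$, take $J$ from Lemma~\ref{lem:cap}. Then $h\le J\le L^{16}$. Moreover $|F_h|\le b_h$: this is guaranteed by Step 4 if $h<\hmax$, and otherwise $h=J$. As $b_h\le(x^*-L^{-33})n$, Lemma~\ref{lem:transfer} allows us to take $g=O(\ln^6L)$. So~\eqref{eq:cost} is at most
\[
O(L^{16})+\exp(O(\ln^6L))=O(\gamma^{-1/2}).
\]
Summing over $m$, the expected total cost is
\[
O\Big(n+n\int_0^{\gamma_0}\gamma^{-1/2}\,d\gamma+n\gamma_n^{1/2}\Big)=O(n).\qedhere
\]
\end{proof}

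It remains to prove Lemmas~\ref{lem:small} and~\ref{lem:middle}. In both proofs we condition on the degree sequence of the core and denote its number of edges by $M$. Degrees now refer to the core. A vertex of degree $i$ has $i$ \emph{copies}, and the copies are arranged uniformly in the $kM$ cells.

\subsubsection*{Small subsets of the core}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We may assume that the degree sequence satisfies Lemma~\ref{lem:basic}(b) and Lemma~\ref{lem:peel}(c). Call a vertex \emph{low} if it has degree $\ell+1$, and \emph{high} otherwise. Low vertices occupy a fraction $\theta(\xi)/D+o(1)$ of the cells. Join two low vertices if they share an edge, and call the resulting components \emph{clusters}. A cluster with $q$ vertices meets $\ell q+1-\nu$ edges, where $\nu$ is the cyclomatic number of the incidence graph between its vertices and these edges.

\begin{claim}\label{cl:clusters}
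There is $\eta'>0$ such that with probability $1-O(1/n)$ any $z\le\eta'n$ clusters have at most $Cz\ln(\eu n/z)$ vertices in total, and the cyclomatic numbers of all clusters add up to at most $\ln^3n$.
\end{claim}
\begin{proof}
Explore the clusters of $z$ given low vertices. In each step take an \emph{active} copy, that is, an unplaced copy of a discovered low vertex, and expose the edge that contains it. Each of the other $k-1$ cells of this edge may reveal a new low vertex, which brings $\ell$ active copies. Until a small constant fraction of the cells has been exposed, this is dominated by the subcritical branching process from the proof of Lemma~\ref{lem:peel}, started with $(\ell+1)z$ individuals. Its offspring distribution is bounded, so its total size exceeds $C(z+u)$ with probability at most $\eu^{-u}$. Taking $u=3z\ln(\eu n/z)$ and a union bound over the starting sets proves the first statement.

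For the second, explore all clusters one after another. A cycle is closed only when one of the other $k-1$ cells contains an active copy. While the current cluster has $O(\ln n)$ vertices and $i$ cells are unexposed, this has conditional probability $O(\ln n/i)$. These bounds add up to $O(\ln^2n)$, and the Chernoff bound completes the proof.
\end{proof}

Condition on an arrangement of the low copies that satisfies the claim. The high copies are arranged uniformly in the remaining cells, of which there are at least $kM/2$. Call the clusters and the high vertices \emph{units}.

Let $Y$ be a union of $z=sn$ units, where $\ln n\le z\le\eta_1n$ and $\eta_1$ is small. Say that $Y$ consists of $z_1$ clusters and $z_2$ high vertices, and let $W\ge(\ell+2)z_2$ be the total degree of the latter. Both $W$ and the number of edges meeting the $z_1$ clusters are at most $Cz\ln(\eu/s)$. Place the $W$ high copies one at a time, and let $w\le W$ count those that land in an edge which already meets $Y$. Each does so with conditional probability at most $Cs\ln(\eu/s)$. With $\zeta=1/(2\ell+2)$ we obtain
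\[
\Pr{w\ge(1+\zeta)z}\le\left(Cs\ln^2(\eu/s)\right)^{(1+\zeta)z}.
\]
There are at most $(\eu/s)^z$ choices for $Y$. If $\eta_1$ is small, the product of these two bounds is at most $\eu^{-2z}$. So with probability $1-O(1/n)$ we have $w<(1+\zeta)z$ for all such $Y$.

Counting the edges that meet $Y$ gives
\[
\Delta:=t(Y)-\ell|Y|+\ln^3n\ \ge\ z_1+W-\ell z_2-w .
\]
The bounds $w<(1+\zeta)z$ and $w\le W$ imply, respectively,
\[
\Delta\ge(1-\zeta)z_2-\zeta z_1\qquad\text{and}\qquad\Delta\ge z_1-\ell z_2 .
\]
Adding $\ell+1$ times the first inequality to the second yields $(\ell+2)\Delta\ge z/2$.

Finally, let $X$ be as in the lemma, and let $Y$ be the union of the $z\le|X|$ units that intersect $X$. We can obtain $Y$ from $X$ by adding low vertices one at a time, each of which shares an edge with the current set and so brings at most $\ell$ new edges. Hence $t(X)-\ell|X|\ge t(Y)-\ell|Y|$. Also $|X|\le|Y|\le Cz\ln(\eu n/z)$, which implies $z=\Omega(|X|/\ln(\eu n/|X|))$. In particular $z=\Omega(\ln^4n)$. Therefore
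\[
t(X)-\ell|X|\ge\frac z{2(\ell+2)}-\ln^3n=\Omega\left(\frac{|X|}{\ln(\eu n/|X|)}\right).\qedhere
\]
\end{proof}

\subsubsection*{Sets of intermediate size}

The idea is to force a few core edges to random endpoints. This leaves the core almost orientable, but it would overload any set of intermediate size with little slack. We use the following special case of a theorem of Lelarge~\cite{L}; see also Leconte, Lelarge and Massouli\'e~\cite{LLM}. Their results hold for all sequences that converge locally to the corresponding Galton--Watson tree.

\begin{theorem}[\cite{L,LLM}]\label{thm:lelarge}
Arrange vertices of prescribed degrees uniformly in the cells of edges of prescribed sizes. Suppose that the empirical distributions of the sizes and the degrees converge, together with their means, to those of $\kappa$ and $N$, which have finite positive means. Let $N^\circ+1$ have the size-biased distribution of $N$, and put $y(x)=\Pr{\Bin(N^\circ,x)\ge\ell}$. Then the largest fraction of the edges that can be placed, with at most $\ell$ at each vertex, converges in probability to the infimum of
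\[
1-\ex\,y(x)^\kappa+\frac{\ell\,\ex\kappa}{\ex N}\,\Pr{\Bin(N,x)\ge\ell+1}
\]
over those $x\in[0,1]$ that satisfy $x=\ex[\kappa\,y(x)^{\kappa-1}]/\ex\kappa$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
We may assume that $\eta\le\eta_0/2$. Consider first $m=\lfloor c^*n\rfloor$. By Lemma~\ref{lem:peel}, we have $|K|=(y^*+o(1))n$ and $M=(\ell+o(1))|K|$. The degree distribution of the core converges to that of the variable $N$ in the proof of Lemma~\ref{lem:fixed}. Call $S\subseteq K$ \emph{balanced} if both $S$ and $K\setminus S$ have at least $\eta n/2$ vertices.

\begin{claim}\label{cl:cut}
There is $\beta>0$ such that with probability $1-o(1)$, for every balanced $S$, at least $\beta n$ core edges meet both $S$ and $K\setminus S$.
\end{claim}
\begin{proof}
Suppose that $S$ has total degree $qkM$. Then $q$ is bounded away from $0$ and $1$. Let $I(q)=-q\ln q-(1-q)\ln(1-q)$, and define $u$ by $u^{\ell+1}=q/(1-q)$. All degrees are at least $\ell+1$, and $(1+u^i)^{1/i}$ decreases with $i$. So the number of sets with this total degree is at most
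\[
u^{-qkM}\prod_{v\in K}(1+u^{\deg v})\le u^{-qkM}(1+u^{\ell+1})^{kM/(\ell+1)}=\exp\left(\frac{kM}{\ell+1}I(q)\right).
\]
The cells occupied by a given $S$ form a uniform subset of size $qkM$. There are $\exp(kMI(q)-o(n))$ such subsets. At most $\exp(MI(q)+\beta'n)$ of them split fewer than $\beta n$ edges, where $\beta'\to0$ as $\beta\to0$. Since $k-1-k/(\ell+1)=(D-1)/(\ell+1)>0$, a union bound proves the claim.
\end{proof}

Now replace each core edge, independently with probability $\delta$, by an edge of size one that consists of a uniformly chosen cell of it. Let $R$ be the least number of edges that must be left unplaced in the resulting hypergraph.

\begin{claim}\label{cl:force}
The ratio $R/M$ converges in probability to a number $\psi(\delta)$, and $\psi(\delta)/\delta\to0$ as $\delta\to0$.
\end{claim}
\begin{proof}
Given the new degrees and edge sizes, the arrangement is still uniform. A fraction $p=1-\delta(k-1)/k$ of the cells is kept asymptotically. So Theorem~\ref{thm:lelarge} applies, with degree distribution $\Bin(N,p)$ of mean $k\ell p$, and with $\ex\kappa=kp$. Substitute $z=px$. By Poisson thinning,
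\[
0\le\psi(\delta)\le\max_{0\le z\le1}\left\{f(z)+\delta\,(y-y^k)\right\},
\]
where
\[
y=\frac{Q(z\xi^*,\ell)}{Q(\xi^*,\ell)},\qquad f(z)=y^k-\frac{Q(z\xi^*,\ell+1)}{Q(\xi^*,\ell+1)} .
\]
We have $f(0)=f(1)=0$. Using~\eqref{eq:xi}, we find $f'(z)=k\,y'(z)\,(y^{k-1}-z)$. Moreover $z/y^{k-1}=\Phi(z\xi^*)/\Phi(\xi^*)$. Recall that $\Phi$ decreases from infinity and then increases, and that $\xi^*$ lies on its increasing branch. Hence $f'$ is first negative and then positive on $(0,1)$, and so $f<0$ on $(0,1)$. Since $y-y^k$ is continuous and vanishes at $z=0$ and $z=1$, the maximum is $o(\delta)$.
\end{proof}

Let $S$ be a balanced set of minimum slack, chosen before the edges are shortened. An edge inside $S$ stays inside $S$. An edge that meets both $S$ and $K\setminus S$ ends up inside $S$ with probability at least $\delta/k$. So on the event of Claim~\ref{cl:cut},
\[
\ex(R\mid H_m)\ge\delta\beta n/k-\sla(S).
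\]
As $0\le R/M\le1$, Claim~\ref{cl:force} shows that the left-hand side is $(\psi(\delta)+o(1))M$ with probability $1-o(1)$. Fixing $\delta$ small enough, we conclude that with probability $1-o(1)$ all balanced sets have slack at least $\delta\beta n/(2k)$.

Next let $S\subseteq V$ be any set with $\eta n\le|S|\le(y^*-\eta)n$. If $|S\cap K|\ge\eta n$, then $S\cap K$ is balanced, and $\sla(S)\ge\sla(S\cap K)$ by~\eqref{eq:strip}. Otherwise~\eqref{eq:strip} gives a set $S'$ of size $\lceil\eta n\rceil$ with $\sla(S)\ge\sla(S')$, and $\sla(S')\ge\frac38\ell\eta n$ by Lemma~\ref{lem:basic}(a).

Thus there is $a>0$ such that, with probability $1-o(1)$, the minimum slack over all sets in this range of sizes is at least $3an$. By McDiarmid's inequality it is at least $2an$ with probability $1-\eu^{-\Omega(n)}$. Deleting edges cannot decrease this minimum, and adding the $o(n)$ edges up to time $m^+$ decreases it by $o(n)$. This proves the lemma for all $m\le m^+$.
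\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BMST} H.~Bast, K.~Mehlhorn, G.~Sch\"afer and H.~Tamaki. Matching algorithms are fast in sparse random graphs. \emph{Theory Comput. Syst.} 39, 2006.

\bibitem{BF} T.~Bell and A.~Frieze. $O(1)$ expected insertion for random walk $d$-ary cuckoo hashing up to the load threshold. arXiv:2401.14394. Preliminary version in \emph{FOCS}, 2024.

\bibitem{BK} T.~Bell and W.~Kuszmaul. Fast insertion for bucketized cuckoo hashing. arXiv:2607.24545, 2026.

\bibitem{CSW} J.~Cain, P.~Sanders and N.~Wormald. The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. In \emph{SODA}, 2007.

\bibitem{CFM} P.~Chebolu, A.~Frieze and P.~Melsted. Finding a maximum matching in a sparse random graph in $O(n)$ expected time. \emph{J. ACM} 57, 2010.

\bibitem{Chen} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

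\bibitem{DGM} M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh and M.~Rink. Tight thresholds for cuckoo hashing via XORSAT. In \emph{ICALP}, 2010. arXiv:0912.0287.

\bibitem{EK} J.~Edmonds and R.~M.~Karp. Theoretical improvements in algorithmic efficiency for network flow problems. \emph{J. ACM} 19, 1972.

\bibitem{ES} S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM} 28, 1981.

\bibitem{FR} D.~Fernholz and V.~Ramachandran. The $k$-orientability thresholds for $G_{n,p}$. In \emph{SODA}, 2007.

\bibitem{FPSS} D.~Fotakis, R.~Pagh, P.~Sanders and P.~Spirakis. Space efficient hash tables with worst case constant access time. \emph{Theory Comput. Syst.} 38, 2005.

\bibitem{FKP} N.~Fountoulakis, M.~Khosla and K.~Panagiotou. The multiple-orientability thresholds for random hypergraphs. \emph{Combin. Probab. Comput.} 25, 2016. arXiv:1309.6772.

\bibitem{FP} N.~Fountoulakis and K.~Panagiotou. Sharp load thresholds for cuckoo hashing. \emph{Random Structures Algorithms} 41, 2012.

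\bibitem{FPS} N.~Fountoulakis, K.~Panagiotou and A.~Steger. On the insertion time of cuckoo hashing. \emph{SIAM J. Comput.} 42, 2013.

\bibitem{FM} A.~Frieze and P.~Melsted. Maximum matchings in random bipartite graphs and the space utilization of cuckoo hash tables. \emph{Random Structures Algorithms} 41, 2012.

\bibitem{GW} P.~Gao and N.~Wormald. Orientability thresholds for random hypergraphs. arXiv:1009.5489.

\bibitem{JMT} J.~Jiang, M.~Mitzenmacher and J.~Thaler. Parallel peeling algorithms. In \emph{SPAA}, 2014.

\bibitem{KA} M.~Khosla and A.~Anand. A faster algorithm for cuckoo insertion and bipartite matching in large graphs. \emph{Algorithmica} 81, 2019.

\bibitem{KM} W.~Kuszmaul and M.~Mitzenmacher. Efficient $d$-ary cuckoo hashing at high load factors by bubbling up. In \emph{SODA}, 2025. arXiv:2501.02312.

\bibitem{LLM} M.~Leconte, M.~Lelarge and L.~Massouli\'e. Convergence of multivariate belief propagation, with applications to cuckoo hashing and load balancing. In \emph{SODA}, 2013. arXiv:1207.1659.

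\bibitem{L} M.~Lelarge. A new approach to the orientation of random hypergraphs. In \emph{SODA}, 2012. arXiv:1201.5335.

\bibitem{Mol} M.~Molloy. Cores in random hypergraphs and Boolean formulas. \emph{Random Structures Algorithms} 27, 2005.

\bibitem{Mot} R.~Motwani. Average-case analysis of algorithms for matchings and related problems. \emph{J. ACM} 41, 1994.

\bibitem{SEK} P.~Sanders, S.~Egner and J.~Korst. Fast concurrent access to parallel disks. \emph{Algorithmica} 35, 2003.

\end{thebibliography}

\end{document}
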